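\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Sig}{\mathcal{S}}
\newcommand{\Tt}{\mathfrak{t}}
\newcommand{\Tu}{\mathfrak{u}}
\newcommand{\Gg}{\mathsf{g}}
\newcommand{\Ga}{\mathsf{a}}
\newcommand{\Gb}{\mathsf{b}}
\newcommand{\lf}{{\circ}}
\newcommand{\Leq}{\preccurlyeq}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}

\title{Intervals of easterly wind posets:\\
planar Hurwitz numbers and walks in a quadrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
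\maketitle

\begin{abstract}
We count the intervals of the easterly wind posets, which Giraudo defined on the elements of
free nonsymmetric operads. For every signature, the intervals with prescribed decorations and
prescribed ascents are counted by planar weighted Hurwitz numbers, and all polynomial weights
arise in this way. We then study a two-parameter family of easterly wind lattices on
Fuss--Catalan objects, containing both Giraudo's lattices and the ascent lattices. We compute the
growth rate and the critical exponent of their numbers of intervals. For Giraudo's
$m$-Fuss--Catalan lattices, the generating series of intervals is transcendental for all
$m \geq 2$ and is not D-finite for any $m \geq 3$.
\end{abstract}

\section{Introduction}
The intervals of a poset on trees often form a richer family than the trees themselves. Those of
the Tamari lattices are equinumerous with planar triangulations~\cite{Cha06}. Bousquet-M\'elou
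and Chapoton~\cite{BMC24} proved that those of Dermenjian's greedy Tamari posets~\cite{Der23} are
equinumerous with planar constellations. They conjectured a refinement matching ascents with
faces, whose first case was proved by Biane and Fang~\cite{BF26}. A different behavior appears in
the ascent lattices, where Baril, Bousquet-M\'elou, Kirgizov, and Naima~\cite{BBKN25} encoded
intervals by walks in a quadrant and found irrational critical exponents.

Giraudo~\cite{Gir25} recently introduced the \emph{easterly wind order} on the terms over an
arbitrary signature, and used it to build bases of the natural Hopf algebras of free operads. He
asked for the number of terms greater than a given one and for the number of intervals. He also
obtained lattices on the Fuss--Catalan objects, and asked for the enumeration of their intervals
and for their links with known structures.

Our main contribution is an answer to these questions for the posets of terms, of leaning
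forests, and of Fuss--Catalan objects. Both behaviors described above occur. On terms, the
intervals are counted by the planar weighted Hurwitz numbers of Guay-Paquet and
Harnad~\cite{GPH17}, the signature playing the role of the weight function. On Fuss--Catalan
objects, they are counted by walks in a quadrant whose steps are themselves intervals of terms.

The paper is organized as follows.

Section~\ref{sec:posets} recalls the easterly wind order and identifies the greedy Tamari posets
and the ascent lattices as special cases. Theorem~\ref{thm:terminal} counts the terms greater than
a given one. We deduce that the series of the intervals of terms and of leaning forests are
algebraic.

Section~\ref{sec:hurwitz} proves Theorem~\ref{thm:hurwitz}, the correspondence with Hurwitz
numbers. The two families have different recursive decompositions. Each is governed by a linear
operator, and we construct a map intertwining the two operators. The case of a single generator
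gives the conjecture of~\cite{BMC24}.

Section~\ref{sec:fuss} is devoted to the lattices on Fuss--Catalan objects.
Theorem~\ref{thm:asymptotics} gives the growth rate and the critical exponent for a two-parameter
family, and Theorem~\ref{thm:nature} deals with the nature of the series for Giraudo's lattices.
The strategy of this section, which combines~\cite{DW15} and~\cite{BRS14}, comes
from~\cite{BBKN25}.

Section~\ref{sec:conclusion} lists what remains open.

\paragraph{General notations and conventions.}
We write $[n] := \{1, \dots, n\}$. Operators are composed from right to left, and a series is
identified with the operator of multiplication by it. On polynomials in $x$, we use the linear
operators
\begin{equation}
  \Delta x^n := 1 + x + \dots + x^{n - 1}
  \qquad \text{and} \qquad
  D x^n := 1 + x + \dots + x^n,
\end{equation}
so that $D = 1 + \Delta$ and $Df = (xf - f(1)) / (x - 1)$. An \emph{interval} is a pair of
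comparable elements. A series is \emph{D-finite} if it satisfies a nonzero linear differential
equation with polynomial coefficients.

\section{Easterly wind posets} \label{sec:posets}
This section sets up the posets and describes the terms lying above a given one. All the later
results rest on this description.

\subsection{Terms and their order}
We follow~\cite[Section~2]{Gir25}, writing terms as words.

\subsubsection{Terms}
A \emph{signature} is a set $\Sig$ of \emph{generators} with an \emph{arity} map
$\ar : \Sig \to \N$. A \emph{term} is either the \emph{leaf} $\lf$, or a word
$\Gg \, \Tt_1 \cdots \Tt_k$ where $\Gg \in \Sig$ has arity $k$ and the $\Tt_a$ are terms. This
word lists a decorated ordered tree in preorder. Its letters in $\Sig$ are the \emph{nodes},
numbered $1, 2, \dots$ from left to right. Their number is the \emph{degree}, and the subword they
form is the \emph{decoration word}.

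Let $\Tu$ be a term other than $\lf$. The leaves after its last node are \emph{extreme}. We denote
their number by $\ex(\Tu)$, and we write $\Tu = \bar{\Tu} \, \lf^{\ex(\Tu)}$. An \emph{ascent} of
$\Tu$ is a maximal factor containing no leaf. The lengths of the ascents form a partition of the
degree, the \emph{ascent type} of $\Tu$.

\subsubsection{The easterly wind order}
The \emph{slot} $(i, a)$ is the position of the $a$-th child of the node $i$. We say that $(i, a)$
\emph{precedes} $(i', a')$ if $i > i'$, or if $i = i'$ and $a \leq a'$. The extreme leaves of a
term, read from left to right, occupy slots in increasing order.

We have $\Tt \Leq \Tu$ if $\Tt$ and $\Tu$ have the same decoration word and, for each node $i$
other than the root, the slot of $i$ in $\Tu$ precedes its slot in $\Tt$. This is the
\emph{easterly wind order}. Its covering relation replaces a factor $\lf \, \mathfrak{v}$ by
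$\mathfrak{v} \, \lf$, where $\mathfrak{v} \neq \lf$ is a subterm~\cite[Section~2.2]{Gir25}. The
terms greater than or equal to a given one form a lattice~\cite[Section~3.2]{Gir25}.

\subsubsection{Posets on Dyck paths} \label{subsubsec:dyck}
An \emph{$N$-Dyck path} of size $n$ is a word with $n$ letters $\Gg$ and $Nn$ letters $\lf$, each
prefix of which has at most $N$ times as many letters $\lf$ as letters $\Gg$.

Suppose first that $\Sig = \{\Gg\}$ with $\ar \Gg = m \geq 2$. Deleting the last leaf turns terms
into $(m - 1)$-Dyck paths, and a subterm is a longest Dyck factor followed by a leaf. Hence a
covering swaps a letter $\lf$ with the longest Dyck factor after it. This is the definition of the
greedy $(m - 1)$-Tamari order~\cite{BMC24,Der23}.

Now let $m, r \geq 1$ and $N := m + r - 1$. Let $\Gg$ have arity $m$, and let $\mathsf{r}$ be a
second generator, of arity $rn$. We denote by $\Lat(m, r, n)$ the lattice of the terms greater
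than or equal to $\mathsf{r} \, (\Gg \, \lf^N)^n$.

\begin{lemma} \label{lem:elements}
The elements of $\Lat(m, r, n)$ are the terms $\mathsf{r} \, \Tt_1 \cdots \Tt_{rn}$, where the
$\Tt_a$ are terms over $\{\Gg\}$ of total degree $n$, such that
\begin{equation} \label{equ:ballot}
  r (\deg \Tt_1 + \dots + \deg \Tt_a) \geq a \quad \text{for all } a \in [rn].
\end{equation}
\end{lemma}
\begin{proof}
In the least element, the $(j + 1)$-st node $\Gg$ occupies the slot $(1, rj + 1)$. Every slot of
a node $\Gg$ precedes every slot of the root. So the only condition is that $a - 1 \leq rj$
whenever the $(j + 1)$-st node $\Gg$ occupies $(1, a)$. This follows from~\eqref{equ:ballot} at
$a - 1$. Conversely, assume that $j := \deg \Tt_1 + \dots + \deg \Tt_a$ satisfies $rj < a$. Then
$j < n$, and the next node occupies a slot $(1, a')$ with $a' - 1 \geq a > rj$.
\end{proof}

The terms $\Tt_1, \dots, \Tt_a$, of total degree $j$, have $a + (m - 1)j$ leaves. It follows that
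deleting the root identifies $\Lat(m, r, n)$ with the set of $N$-Dyck paths of size $n$. We thus
have $N$ lattices on this set, one for each $m \in [N]$. For $r = 1$, we obtain the
$m$-Fuss--Catalan easterly wind lattice of~\cite[Section~4.2.1]{Gir25}. For $m = 1$, a covering
replaces $\lf \, \Gg^k \lf$ by $\Gg^k \lf \, \lf$, and we obtain the ascent lattice on $r$-Dyck
paths of~\cite{BBKN25}.

\subsection{Terminal intervals}
We now construct the terms greater than or equal to a given one, by reading the subterms of its
root from left to right.

\subsubsection{Decomposition}
\begin{lemma} \label{lem:procedure}
Let $\Tt = \Gg \, \Tt_1 \cdots \Tt_k$. The following procedure produces each term
$\Tu \succcurlyeq \Tt$ exactly once. Start with the word $\Gg$ and a counter $n = 0$. For
$a = 1, \dots, k$:
\begin{enumerate}
\item[(i)] if $\Tt_a = \lf$, increase $n$ by $1$;
\item[(ii)] otherwise, choose $\Tu_a \succcurlyeq \Tt_a$ and $0 \leq b \leq n$, append
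$\lf^b \, \bar{\Tu}_a$ to the word, and replace $n$ by $n - b + \ex(\Tu_a)$.
\end{enumerate}
Finally, append $\lf^n$. In particular, $\ex(\Tu)$ is the final value of the counter.
\end{lemma}
\begin{proof}
Let $I_a$ be the set of the nodes of $\Tt$ lying in $\Tt_a$. It is a set of consecutive integers.
A term $\Tu$ with the decoration word of $\Tt$ is built by inserting its nodes in increasing
order, each on an extreme leaf. Let $\Tu^{(a)}$ be the term reached after the insertion of the
root and of $I_1, \dots, I_a$. We show by induction on $a$ that the first $a$ steps produce
exactly the possible $\Tu^{(a)}$ for $\Tu \succcurlyeq \Tt$, and that the extreme leaves of
$\Tu^{(a)}$ are $n$ leaves followed by the slots $(1, a + 1), \dots, (1, k)$.

This is clear for $a = 0$, and the inductive step is clear when $\Tt_a = \lf$. Assume that
$\Tt_a \neq \lf$. The first node of $I_a$ must occupy an extreme leaf of $\Tu^{(a - 1)}$ preceding
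$(1, a)$. There are $n + 1$ such leaves. Let $b$ be the number of extreme leaves to the left of
the chosen one.

Any other node $i$ of $I_a$ has its parent in $\Tt$ inside $I_a$. Its parent in $\Tu$ must be at
least as large, and it is smaller than $i$, so it also lies in $I_a$. The nodes of $I_a$ therefore
form a subterm $\Tu_a$ of $\Tu^{(a)}$, and the conditions on them say exactly that
$\Tt_a \Leq \Tu_a$. The extreme leaves of $\Tu^{(a)}$ are those of $\Tu_a$, then $n - b$ old
leaves, and then $(1, a + 1), \dots, (1, k)$.
\end{proof}

For a term $\Tt \neq \lf$, let $f_\Tt(x) := \sum_{\Tu \succcurlyeq \Tt} x^{\ex(\Tu)}$ and let
$M_\Tt$ be the operator $f_\Tt D$. Let $M_\lf$ be the multiplication by $x$. The next statement
is an analogue of the computation of Ch\^atel and Pons~\cite{CP15} for the Tamari lattice.

\begin{theorem} \label{thm:terminal}
For any signature and any term $\Tt = \Gg \, \Tt_1 \cdots \Tt_k$,
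\begin{equation}
  f_\Tt = M_{\Tt_k} \cdots M_{\Tt_1} (1).
\end{equation}
The lattice of the terms greater than or equal to $\Tt$ has $f_\Tt(1)$ elements.
\end{theorem}
\begin{proof}
Record the counter of Lemma~\ref{lem:procedure} as $x^n$. Step (i) multiplies by $x$, and step
(ii) applies $f_{\Tt_a} D$.
\end{proof}

For instance, if the root has arity $3$ and its children are nodes of arities $3$, $1$, and $2$
carrying only leaves, then $f_\Tt = x^2 D (x D (x^3))$. Its value at $1$ is $2 + 3 + 4 + 5 = 14$.

\subsubsection{Generating series}
Let $\Sig$ be finite, and choose a variable $q_\Gg$ for each generator. The \emph{weight}
$\wt(\Tt)$ of a term is the product of the $t q_\Gg$ over its nodes. We set
\begin{equation}
  G(z) := t \sum_{\Gg \in \Sig} q_\Gg z^{\ar \Gg}
  \qquad \text{and} \qquad
  F(x) := \sum_{\Tt \neq \lf} \wt(\Tt) f_\Tt(x).
\end{equation}
Thus $F(1)$ counts the intervals of positive degree. By Theorem~\ref{thm:terminal},
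\begin{equation} \label{equ:main}
  F = G(x + FD)(1),
\end{equation}
and this equation determines $F$ order by order in $t$. For a single generator, it is equivalent
to the equation found in~\cite{BMC24}.

A \emph{leaning forest} is a term $\mathsf{r} \, \Tt_1 \cdots \Tt_k \, \lf \cdots \lf$ where the
$\Tt_a \neq \lf$ are terms over $\Sig$ and the arity of $\mathsf{r}$ is their total degree. These
forests index the bases of the Hopf algebras of~\cite{Gir25}. We order them by $\Leq$ and give the
root the weight $1$.

\begin{proposition} \label{prop:algebraic}
For any finite signature, $F$ is algebraic. The series of the intervals of leaning forests is
$1 / (2 - x_0)$, where $x_0$ is the unique series in $t$ such that $x_0 = 1 + F(x_0)$. It is also
algebraic.
\end{proposition}
\begin{proof}
The right-hand side of~\eqref{equ:main} is $t$ times a polynomial in $x$, $F$, and iterated
divided differences of $F$ at $x = 1$. Such equations have algebraic
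solutions~\cite[Theorem~3]{BMJ06}.

Now apply Lemma~\ref{lem:procedure} to a leaning forest. The result is leaning exactly when each
$\Tu_a$ is put either on an extreme leaf that is not a slot of the root, or on the first free slot
of the root. Let $x^n$ record the number of extreme leaves that are not slots of the root. The two
options give $F \Delta x^n$ and $F$. The series $Q(x)$ of the intervals therefore satisfies
\[
  Q(x) = 1 + F(x) \frac{Q(x) - Q(1)}{x - 1} + F(x) Q(1).
\]
Multiply by $x - 1$ and set $x = x_0$. This gives $(2 - x_0) Q(1) = 1$.
\end{proof}

\section{Intervals and planar Hurwitz numbers} \label{sec:hurwitz}
We now refine the enumeration by the ascent type of the upper term, and compare it with the
enumeration of factorizations of permutations.

Throughout the proofs, $\Sig$ is finite and $p_1, p_2, \dots$ are variables, all but finitely many
of which are set to $0$. This loses no generality, since each identity to be proved involves
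finitely many generators and finitely many $p_i$. We write $R$ for the ring of polynomials in the
$q_\Gg$ and the $p_i$ over $\Q$.

\subsection{Weighted Hurwitz numbers}
We recall these numbers and derive a functional equation for them.

\subsubsection{Factorizations}
Let $\Gg_1 \cdots \Gg_n$ be a word on $\Sig$, with $n \geq 1$. A \emph{factorization} of this word
is a family $\tau_{i, a}$ of permutations of $[n]$, for $i \in [n]$ and $a \in [\ar \Gg_i]$, where
each $\tau_{i, a}$ is the identity or a transposition $(j \, i)$ with $j < i$. Its \emph{product}
is the product of the $\tau_{i, a}$ in lexicographic order. Its \emph{weight} is
$t^n q_{\Gg_1} \cdots q_{\Gg_n}$.

Consider a sequence of $T$ transpositions of $[n]$ that generate a group with $C$ orbits and whose
product has $c$ cycles. The integer $T - n - c + 2C$ is $0$ for the empty sequence. A new
transposition leaves it unchanged if it connects two orbits or cuts a cycle in two. It increases
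it by $2$ if it merges two cycles of the same orbit. A factorization is \emph{planar} if $C = 1$
and no transposition is of this last kind, that is, if $C = 1$ and $T = n + c - 2$. Let
$h(\sigma)$ be the total weight of the planar factorizations with product $\sigma$, over all
words.

Let $J_i := \sum_{j < i} (j \, i)$ be the Jucys--Murphy elements. The sum of all factorizations,
with a variable $v$ marking the transpositions, is $\prod_i G(1 + v J_i)$. So the $h(\sigma)$ are,
up to normalization, the planar single Hurwitz numbers with weight function
$z \mapsto G(1 + z)$~\cite{GPH17}. Since the $(1 + z)^k$ form a basis of the polynomials, every
polynomial weight function is obtained by specializing the $q_\Gg$ for a suitable signature.

\begin{lemma} \label{lem:class}
The weight $h(\sigma)$ depends only on the cycle type of $\sigma$.
\end{lemma}
\begin{proof}
The $J_i$ commute and their symmetric polynomials are central~\cite{Juc74}. Hence
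$\prod_i G(1 + v J_i)$ is central. It is also the sum, over the set partitions of $[n]$, of the
products of the sums of the transitive factorizations on the blocks. By induction on $n$, the
partitions with at least two blocks contribute a central element. So the sum of the transitive
factorizations of $[n]$ is central, and $h(\sigma)$ is one of its coefficients.
\end{proof}

\subsubsection{A Tutte equation}
Let
\begin{equation}
  Y = \sum_{\ell \geq 1} Y_\ell \, y^\ell
  := \sum_{n \geq 1} \frac{1}{(n - 1)!} \sum_{\sigma \in \mathfrak{S}_n}
  h(\sigma) \, y^{|\gamma_n|} \prod_{\gamma \neq \gamma_n} p_{|\gamma|},
\end{equation}
where $\gamma$ runs over the cycles of $\sigma$ and $\gamma_n$ is the cycle containing $n$. Let
$\nabla y^n := y^{n - 1}$ for $n \geq 1$, and $\nabla 1 := 0$. The following equation is of a
classical kind; for constellations, see~\cite[Theorem~4.1]{Fan16}.

\begin{lemma} \label{lem:tutte}
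We have $Y = y \, G(\Lambda)(1)$, where $\Lambda := 1 + Y + \sum_{i \geq 1} p_i \nabla^i$.
\end{lemma}
\begin{proof}
In a planar factorization, the factors $\tau_{i, a}$ with $i < n$ fix $n$ and form a planar
factorization on each of their other orbits. Multiply by the factors $\tau_{n, a}$ one at a time,
and record by $y^k$ that the cycle of $n$ has $k$ other elements. Initially $k = 0$. There are
three possibilities for each factor.

First, it may be the identity. Second, it may connect $n$ to a new orbit through an element $j$.
The cycle of $n$ then absorbs the cycle of $j$. By Lemma~\ref{lem:class}, the exponential series
of the planar factorizations with a marked element $j$, where $y$ records the length of the cycle
of $j$, is $Y$. Third, it may cut off from the cycle of $n$ a cycle of length $i$. For each
$i \in [k]$, there is exactly one way to do so.

By planarity, the other cycles in the orbit of $n$ are never modified again, so they receive their
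weights $p_i$ at once. Each orbit in $[n - 1]$ is connected to $n$ exactly once. Thus each factor
acts as $\Lambda$. Summing over $\Gg_n$ gives $G(\Lambda)(1)$, and the factor $y$ accounts for
$n$.
\end{proof}

\subsection{Ascents of the upper term}
In Lemma~\ref{lem:procedure}, an ascent can extend over several words $\bar{\Tu}_a$. We handle
this by choosing the length of an ascent when it begins, and then counting down.

\subsubsection{Operators of words}
Let $s$ be a new variable and $P := \sum_{i \geq 1} p_i s^i$. On $R[s][[t]]$, define
\begin{equation}
  \varepsilon f := f(0), \qquad \partial f := \frac{f - f(0)}{s}, \qquad B f := f(0) \, P.
\end{equation}
Consider a word $w$ that begins and ends with a node, with successive ascents of lengths
$\alpha_1, \dots, \alpha_k$. We associate with it the operator
$W_w := \partial^{\alpha_k} B \cdots B \, \partial^{\alpha_2} B \, \partial^{\alpha_1}$. For two
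such words and $b \geq 1$,
\begin{equation} \label{equ:concatenation}
  W_{w w'} = W_{w'} W_w
  \qquad \text{and} \qquad
  W_{w \lf^b w'} = W_{w'} B W_w.
\end{equation}
Moreover, $\varepsilon W_w s^\ell$ equals $p_{\alpha_2} \cdots p_{\alpha_k}$ if
$\alpha_1 = \ell$, and $0$ otherwise.

Extend these operators to $R[x, s][[t]]$ by linearity in $x$, and let
\begin{equation}
  \Phi := \sum_{\Tt \Leq \Tu, \; \Tt \neq \lf} \wt(\Tt) \, x^{\ex(\Tu)} \, W_{\bar{\Tu}}.
\end{equation}
The value $I_\ell$ of $\Phi s^\ell$ at $x = 1$ and $s = 0$ is the series of the intervals whose
upper term has a first ascent of length $\ell$, with a weight $p_i$ for each other ascent of
length $i$.

\subsubsection{A functional equation}
Let $M$ be the linear operator on $R[x, s][[t]]$ defined, for $f \in R[s]$ and $n \geq 0$, by
\begin{equation} \label{equ:operator}
  M(x^n f) := x^{n + 1} f + x^n \Phi f + \sum_{j < n} x^j \Phi B f.
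\end{equation}

\begin{lemma} \label{lem:ascents}
For any $f \in R[s][[t]]$, we have $\Phi f = G(M) \, \partial f$.
\end{lemma}
\begin{proof}
In Lemma~\ref{lem:procedure}, record the current word $w$ and counter $n$ as $x^n W_w f$. We start
from $\partial f$. Sum each step over all the possible $\Tt_a$, with their weights.
By~\eqref{equ:concatenation}, the three terms of~\eqref{equ:operator} correspond to step (i), to
step (ii) with $b = 0$, and to step (ii) with $b \geq 1$. A root $\Gg$ therefore contributes
$t q_\Gg M^{\ar \Gg} \partial f$.
\end{proof}

\subsection{Comparison of the two equations}
The operators $M$ and $\Lambda$ act on different spaces and depend on different unknowns. We show
that the transpose of $\Lambda$ is a quotient of $M$.

\subsubsection{A commutator of rank one}
For the pairing in which the $s^i$ and the $y^i$ are dual bases, the transpose of $\Lambda$ is the
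operator
\[
  K := 1 + P + \sum_{\ell \geq 1} Y_\ell \, \partial^\ell
\]
on $R[s][[t]]$. We set $\Xi := G(K) \partial$ and $X := K - \Xi$. Lemma~\ref{lem:tutte} says that
\begin{equation} \label{equ:transposed}
  Y_\ell = \varepsilon \, \Xi s^\ell \quad \text{for all } \ell \geq 1.
\end{equation}

\begin{lemma} \label{lem:commutator}
We have $\varepsilon X = \varepsilon$ and, for all $n \geq 0$,
\begin{equation} \label{equ:commutator}
  K X^n = X^{n + 1} + X^n \Xi + \sum_{j < n} X^j \Xi B.
\end{equation}
\end{lemma}
\begin{proof}
For $\ell \geq 1$, we have $\varepsilon K s^\ell = Y_\ell$, so $\varepsilon X s^\ell = 0$
by~\eqref{equ:transposed}. Since $\Xi 1 = 0$ and $K 1 = 1 + P$, we have $\varepsilon X 1 = 1$.
This proves that $\varepsilon X = \varepsilon$, and hence that $B X = B$.

The only part of $K$ that does not commute with $\partial$ is the multiplication by $P$, and
$\partial (P f) - P \, \partial f = f(0) \, \partial P$. So $\partial K - K \partial = \partial B$,
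and
\[
  K X - X K = \Xi K - K \Xi = G(K) (\partial K - K \partial) = \Xi B.
\]
It follows that
\[
  K X^n - X^n K = \sum_{j < n} X^j \, \Xi B \, X^{n - 1 - j} = \sum_{j < n} X^j \Xi B.
\]
It remains to substitute $K = X + \Xi$ in $X^n K$.
\end{proof}

\subsubsection{The correspondence}
We can now prove our first main result.

\begin{theorem} \label{thm:hurwitz}
Let $\Sig$ be any signature, $\nu$ be a multiset of $n \geq 1$ generators, $\lambda$ be a
partition of $n$, and $\ell$ be a part of $\lambda$. The following two numbers are equal:
\begin{enumerate}
\item[(i)] the number of intervals $\Tt \Leq \Tu$ whose decoration word is an ordering of $\nu$,
and such that $\Tu$ has ascent type $\lambda$ and a first ascent of length $\ell$;
\item[(ii)] the number, divided by $(n - 1)!$, of planar factorizations of the orderings of $\nu$
whose product has cycle type $\lambda$ and has $n$ in a cycle of length $\ell$.
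\end{enumerate}
\end{theorem}
\begin{proof}
We must show that $I_\ell = Y_\ell$. Let $\pi : R[x, s][[t]] \to R[s][[t]]$ be the $R[[t]]$-linear
map defined by $\pi(x^n f) := X^n f$ for $f \in R[s]$. It is the identity on $R[s][[t]]$, and it
satisfies $\pi x = X \pi$.

We prove by induction on $k$ that $\pi \Phi f \equiv \Xi f \pmod{t^k}$ for all
$f \in R[s][[t]]$. There is nothing to prove for $k = 0$. Assume the claim for $k$.
By~\eqref{equ:operator} and~\eqref{equ:commutator},
\[
  \pi M (x^n f)
  \equiv X^{n + 1} f + X^n \Xi f + \sum_{j < n} X^j \Xi B f
  = K \pi (x^n f) \pmod{t^k}.
\]
Thus $\pi M \equiv K \pi$ modulo $t^k$. Since $t$ divides $G$, we get
$\pi G(M) \equiv G(K) \pi$ modulo $t^{k + 1}$. Lemma~\ref{lem:ascents} then gives
\[
  \pi \Phi f = \pi G(M) \partial f \equiv G(K) \partial f = \Xi f \pmod{t^{k + 1}}.
\]

Hence $\pi \Phi f = \Xi f$. As $\varepsilon X = \varepsilon$, the map $\varepsilon \pi$ is the
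evaluation at $x = 1$ and $s = 0$. Therefore
$I_\ell = \varepsilon \pi \Phi s^\ell = \varepsilon \, \Xi s^\ell = Y_\ell$.
\end{proof}

For instance, let $\ar \Ga = 1$, $\ar \Gb = 2$, and $\nu = \{\Ga, \Ga, \Gb\}$. The words
$\Ga \Ga \Gb$, $\Ga \Gb \Ga$, and $\Gb \Ga \Ga$ carry $1$, $3$, and $5$ intervals. Six of them
have ascent type $(3)$, and three have ascent type $(2, 1)$. On the other side, there are $12$
planar factorizations whose product is a $3$-cycle, and $6$ whose product is a transposition.

\subsubsection{Consequences}
By Lemma~\ref{lem:class}, the element $n$ plays no special role in
Theorem~\ref{thm:hurwitz}~(ii). This gives a symmetry that is not visible on the posets.

\begin{corollary}
Among the intervals with given $\nu$ and $\lambda$, the proportion having a first ascent of length
$\ell$ is $\ell n_\ell / n$, where $n_\ell$ is the multiplicity of $\ell$ in $\lambda$.
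\end{corollary}

Suppose now that there is a single generator, of arity $m \geq 2$. We have
$\prod_i (1 + v J_i) = \sum_\sigma v^{n - c(\sigma)} \sigma$, where $c(\sigma)$ is the number of
cycles of $\sigma$~\cite{Juc74}. Take the $m$-th power, and extract the transitive parts as in the
proof of Lemma~\ref{lem:class}. This shows that (ii) counts the transitive $m$-tuples of
permutations of genus zero, divided by $(n - 1)!$. These are the rooted planar $m$-constellations,
whose white faces are the cycles of the product. By Section~\ref{subsubsec:dyck},
Theorem~\ref{thm:hurwitz} then becomes~\cite[Conjecture~6.1]{BMC24}, which is proved for $m = 2$
in~\cite{BF26}. The formula of Bousquet-M\'elou and Schaeffer~\cite{BMS00} for constellations
gives the following.

\begin{corollary}
For a single generator of arity $m \geq 2$, the number of intervals of degree $n \geq 1$ whose
upper term has $n_i$ ascents of length $i$, and $k$ ascents in total, is
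\begin{equation}
  m (m - 1)^{k - 1} \frac{((m - 1) n)!}{((m - 1) n - k + 2)!}
  \prod_{i \geq 1} \frac{1}{n_i!} \binom{mi - 1}{i - 1}^{n_i}.
\end{equation}
\end{corollary}

\section{Intervals of the Fuss--Catalan lattices} \label{sec:fuss}
Fix $m, r \geq 1$ and $N := m + r - 1$, and let $a_n$ be the number of intervals of
$\Lat(m, r, n)$. Condition~\eqref{equ:ballot} adds a second counter to that of
Lemma~\ref{lem:procedure}, and this changes the nature of the problem.

\subsection{Walks in a quadrant}
We encode the intervals by walks, and then compute the series of their steps.

\subsubsection{Encoding}
Let $F(x, \tau) = \sum_{i \geq 1} F_i(x) \tau^i = \sum_{i, d} F_{i, d} \, x^d \tau^i$ be the
solution of~\eqref{equ:main} for $G(z) = \tau z^m$. A \emph{step} is a tuple $(i, d, \ell, e)$ of
nonnegative integers with $i \geq 1$. It has \emph{size} $i$, \emph{multiplicity} $F_{i, d}$, and
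\emph{displacement}
\[
  (d + \ell - e, \; ri - 1 - \ell).
\]
An \emph{excursion} is a sequence of steps that leads from $(0, 0)$ to $(0, 0)$ and visits only
points of $\N^2$.

\begin{proposition} \label{prop:walks}
The number $a_n$ is the number of excursions of total size $n$, counted with the product of the
multiplicities of their steps.
\end{proposition}
\begin{proof}
Let $n \geq 1$, and let $\mathsf{r} \, \Tt_1 \cdots \Tt_{rn}$ be the lower term of an interval.
By~\eqref{equ:ballot}, $\Tt_1 \neq \lf$. Cut the sequence of the $\Tt_a$ into $k$ blocks, the
$j$-th one consisting of a term of degree $i_j \geq 1$ followed by $\ell_j$ leaves. Within a
block, the difference between the two sides of~\eqref{equ:ballot} is smallest at the end. So
Lemma~\ref{lem:elements} says that the partial sums of the $r i_j - 1 - \ell_j$ are nonnegative
and that their total is $0$.

Fix such a sequence $(i_j, \ell_j)$. By Theorem~\ref{thm:terminal}, the number of the
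corresponding intervals is the value at $x = 1$ of
$(x^{\ell_k} F_{i_k} D) \cdots (x^{\ell_1} F_{i_1} D)(1)$. We have $D1 = 1$, and $f(1)$ is the
constant term of $Df$. So this number is the constant term of
\[
  (D x^{\ell_k} F_{i_k}) \cdots (D x^{\ell_1} F_{i_1})(1).
\]
Each factor $D x^\ell F_i$ changes the exponent of $x$ by $d + \ell - e$, where $e \geq 0$ is
subject only to the new exponent being nonnegative.
\end{proof}

For $m = 2$ and $r = 1$, the sequence $(a_n)_{n \geq 0}$ begins with $1, 1, 6, 58, 715$.

\subsubsection{The series of the steps}
A rational parametrization of $F$ was obtained in~\cite{BMC24} for $m \geq 2$. We give a short
proof of the form we need. Define $c, \kappa \in \Q[[\tau]]$ and $z \in \Q[x][[\tau]]$ by
\begin{equation} \label{equ:parameters}
  c = \tau \kappa^m, \qquad \kappa = 1 + mc, \qquad x = \kappa z - c (z + z^2 + \dots + z^m).
\end{equation}

\begin{lemma} \label{lem:parametrization}
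We have
\begin{equation} \label{equ:parametrization}
  F = \frac{c z^{m + 1} (x - 1)}{x (z - 1)}
  \qquad \text{and} \qquad
  L := x + \frac{x F}{x - 1} = \kappa z + \frac{cz}{z - 1}.
\end{equation}
\end{lemma}
\begin{proof}
Define $F$ by the first formula. The second one then follows from~\eqref{equ:parameters}. The
quotients $x / z$ and $(x - 1) / (z - 1)$ lie in $1 + \tau \Q[x][[\tau]]$, so
$F \in \tau \Q[x][[\tau]]$ and $F(1, \tau) \neq 0$. We must check that $F = \tau (x + FD)^m (1)$.

We work with Laurent series in $x - 1$ over $\Q((\tau))$. There, $L$ and $F / (x - 1)$ both have a
simple pole. Since $(x + FD) f = L f - f(1) F / (x - 1)$, an induction gives a polynomial $E_1$
such that
\[
  \tau (x + FD)^m (1) = \tau L^m - E_1(L) \frac{F}{x - 1}.
\]

Define $\bar{z}$ by $(z - 1)(\bar{z} - 1) = c / \kappa$. Then $z \bar{z} = L / \kappa$ and
$z + \bar{z} = (L + \kappa - c) / \kappa$. Hence every symmetric polynomial in $z$ and $\bar{z}$
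is a polynomial in $L$. Moreover, $\tau L^m = c z^m \bar{z}^m$ and
$x = \kappa z (\bar{z} - (\bar{z} - 1) z^m)$. Therefore
\[
  \frac{\tau L^m (x - 1)}{F} - x
  = \frac{x}{z} \bigl( (z - 1) \bar{z}^m - z \bigr)
  = -\kappa \bigl( \bar{z} - (\bar{z} - 1) z^m \bigr) \bigl( z - (z - 1) \bar{z}^m \bigr),
\]
which is symmetric. So $F = \tau L^m - E_2(L) F / (x - 1)$ for a polynomial $E_2$.

The difference $F - \tau (x + FD)^m (1) = (E_1 - E_2)(L) \, F / (x - 1)$ has no pole at $x = 1$.
This forces $E_1 = E_2$.
\end{proof}

Let $t$ mark the size of a step, and let $x$ and $y$ mark its displacement. For $1 < x < y$,
summing two geometric series shows that the series of the steps is
\begin{equation} \label{equ:steps}
  S(x, y, t)
  = \frac{x F(x, t y^r)}{(x - 1)(y - x)}
  = 1 + \frac{L(x, t y^r) - y}{y - x}.
\end{equation}

\subsection{Asymptotic behavior}
We tilt the steps into a centered probability distribution, and apply a local limit theorem. Let
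$\beta$ be the positive root of $m \beta^2 + N \beta = 1$, and set
\begin{equation} \label{equ:constants}
  \zeta := 1 + \beta, \qquad
  \mu := \frac{\zeta^{2r}}{N^N \beta^{N + 2}}, \qquad
  \eta := \frac{2 \zeta^{1 - m}}{\beta} - N - 2.
\end{equation}
Let $\theta \in (0, \pi)$ be defined by
\begin{equation} \label{equ:angle}
  \cot \theta = \eta \sqrt{\frac{\zeta (1 + m \beta)}{r N \beta (N + 2 m \beta)}}.
\end{equation}
We will use the relations $m \beta \leq N \beta < 1$ and $\zeta (1 - m \beta) = r \beta$.

\subsubsection{The critical point}
\begin{lemma} \label{lem:critical}
There exist $1 < x_* < y_*$ such that $S$ converges in a neighborhood of $(x_*, y_*, 1 / \mu)$ and
takes the value $1$ at this point. Give each step the probability
\[
  F_{i, d} \, \mu^{-i} \, x_*^{d + \ell - e} \, y_*^{ri - 1 - \ell}.
\]
Then the displacement has mean zero, and its two coordinates have correlation $-\cos \theta$.
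\end{lemma}
\begin{proof}
We use the coordinates $z$ and $w := \sqrt{c / \kappa}$, and we set $\xi := z - 1 - w$.
By~\eqref{equ:parameters} and~\eqref{equ:parametrization},
\[
  \kappa = \frac{1}{1 - m w^2}, \qquad
  \tau = w^2 \kappa^{1 - m}, \qquad
  L = \kappa \Bigl( (1 + w)^2 + \frac{\xi^2}{z - 1} \Bigr).
\]
Consider the point $w = \beta$, $z = \zeta$, and mark the values there with a star. We have
$\kappa_* = 1 / (N \beta)$ and $c_* = \beta / N$. Let $y_* := L_* = \kappa_* \zeta^2$. Then
$\tau_* = y_*^r / \mu$.

\emph{Convergence.} We have $x = z - c \psi(z)$, where $\psi(z) := \sum_{i = 1}^m (z^i - z)$. Both
$\psi$ and $\psi'$ are nonnegative and nondecreasing on $[1, \infty)$. At the starred point,
\begin{equation} \label{equ:derivative}
  \frac{\partial x}{\partial z} = \kappa_* \zeta^m (1 - m \beta) > 0.
\end{equation}
So this derivative is positive on the rectangle $0 \leq c \leq c_*$, $1 \leq z \leq \zeta$. In
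particular $x_* > 1$. For each $c \in [0, c_*]$, the equation $z - c \psi(z) = x_*$ has a unique
solution in $(1, \zeta]$, and this solution is analytic in $c$. Besides, $\tau = c / (1 + mc)^m$
has a positive derivative on $[0, c_*]$, because $m (m - 1) c_* < 1$.

Thus~\eqref{equ:parametrization} continues $F(x_*, \cdot)$ analytically along $[0, \tau_*]$. The
same holds on a slightly longer segment, for all $x$ near $x_*$. Since $F$ has nonnegative
coefficients, Pringsheim's theorem shows that it converges near $(x_*, \tau_*)$, where it is given
by~\eqref{equ:parametrization}. Finally, $y_* - x_* = x_* F(x_*, \tau_*) / (x_* - 1) > 0$.

\emph{Mean.} Fix $t = 1 / \mu$, so that $y^r = \mu \tau$. Then $(\xi, w)$ and $(\log x, \log y)$
are two systems of local coordinates. Let $T(w) := w^2 (1 - m w^2)^N (1 + w)^{-2r}$. We have
$T(\beta) = 1 / \mu$ and
\begin{gather*}
  \log \frac{L}{y}
  = -\frac{1}{r} \log \bigl( \mu T(w) \bigr)
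  + \log \Bigl( 1 + \frac{\xi^2}{(z - 1)(1 + w)^2} \Bigr), \\
  \frac{T'(w)}{T(w)} = \frac{2 (1 + mw)(1 - Nw - m w^2)}{w (1 + w)(1 - m w^2)}.
\end{gather*}
So $\log (L / y)$ and its gradient vanish at the starred point. By~\eqref{equ:steps}, $S = 1$ at
this point and the displacement has mean zero.

\emph{Correlation.} Put $\delta := w - \beta$. The quadratic part of $\log (L / y)$ is
$A_1 \xi^2 + A_2 \delta^2$, where
\[
  A_1 = \frac{1}{\beta \zeta^2}
  \qquad \text{and} \qquad
  A_2 = \frac{(1 + m \beta)(N + 2 m \beta)}{r N \beta^2 \zeta}.
\]
By~\eqref{equ:steps}, this form, written in the coordinates $(\log x, \log y)$, is a positive
multiple of the covariance form of the displacement.

On the curve $\xi = 0$, we have $x = \kappa \bigl( (1 + w)^2 - w (1 + w)^{m + 1} \bigr)$. We have
$d\kappa / dw = 2 m \kappa_* / N$ at $w = \beta$, and $N + m \zeta = (1 + m \beta) / \beta$. So
the derivative of $x$ along this curve is
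\[
  \kappa_* \Bigl( \frac{2m}{N} (\zeta^2 - \beta \zeta^{m + 1})
  + 2 \zeta - \zeta^{m + 1} - (m + 1) \beta \zeta^m \Bigr)
  = \frac{\kappa_* \zeta^m (1 + m \beta) \, \eta}{N}.
\]
Its quotient by~\eqref{equ:derivative} is
\[
  \gamma := \frac{(1 + m \beta) \, \eta}{N (1 - m \beta)}.
\]
To first order, $\xi + \gamma \delta$ is thus a positive multiple of $\log (x / x_*)$, and
$\delta$ is a positive multiple of $\log (y / y_*)$. Up to a positive rescaling of each variable,
the covariance form is therefore $A_1 (u - \gamma v)^2 + A_2 v^2$. The correlation is
$-\gamma / \sqrt{\gamma^2 + A_2 / A_1}$. Since $1 - m \beta = r \beta / \zeta$, the number
$\gamma \sqrt{A_1 / A_2}$ is the right-hand side of~\eqref{equ:angle}. Hence the correlation is
$-\cos \theta$.
\end{proof}

\subsubsection{Growth rate and exponent}
We use the following case of a theorem of Denisov and Wachtel~\cite[Theorem~6 and
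Example~2]{DW15}. Consider a centered random walk on $\mathbb{Z}^2$ whose increment has finite
moments of all orders and correlation $-\cos \theta$, and takes each of the values $(0, 0)$,
$(\pm 1, 0)$, and $(0, \pm 1)$ with positive probability. Then the probability that it goes from
$(0, 0)$ to $(0, 0)$ in $k$ steps within $\N^2$ is equivalent to $C k^{-1 - \pi / \theta}$, with
$C > 0$. The condition on the five values ensures the aperiodicity and the positivity of the
harmonic functions required in~\cite{DW15}.

\begin{theorem} \label{thm:asymptotics}
For any $m, r \geq 1$, let $\mu$ and $\theta$ be given by~\eqref{equ:constants}
and~\eqref{equ:angle}. The numbers $a_n$ of intervals of $\Lat(m, r, n)$ satisfy
$a_n^{1 / n} \to \mu$. More precisely, there is a constant $C' > 0$ such that
\begin{equation} \label{equ:tail}
  \sum_{j \geq n} a_j \mu^{-j} \sim C' n^{-\pi / \theta}.
\end{equation}
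\end{theorem}
\begin{proof}
Take independent steps with the distribution of Lemma~\ref{lem:critical}. Their displacements and
sizes have exponential moments, since $S$ converges near the critical point. The five required
displacements are obtained with $i \leq 2$ by adjusting $\ell$ and $e$. Let $\mathcal{E}_k$ be the
event that the first $k$ steps form an excursion, and let $Z_k$ be their total size. The powers of
$x_*$ and $y_*$ cancel along an excursion. So Proposition~\ref{prop:walks} gives, for $n \geq 1$,
\[
  \sum_{j \geq n} a_j \mu^{-j} = \sum_{k \geq 1} \mathbb{P}(\mathcal{E}_k, \, Z_k \geq n),
  \qquad \text{with} \qquad
  \mathbb{P}(\mathcal{E}_k) \sim C k^{-1 - \pi / \theta}.
\]

Let $\omega$ be the mean size of a step, and let $0 < \epsilon < \omega$. By Chernoff's bound, the
sum of the $\mathbb{P}(Z_k \geq n)$ over $k \leq n / (\omega + \epsilon)$ is exponentially small
in $n$. So is the sum of the $\mathbb{P}(Z_k < n)$ over $k \geq n / (\omega - \epsilon)$. Up to
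such errors, the left-hand side of~\eqref{equ:tail} lies between the sums of the
$\mathbb{P}(\mathcal{E}_k)$ over $k \geq n / (\omega - \epsilon)$ and over
$k \geq n / (\omega + \epsilon)$. Letting $\epsilon$ tend to $0$ proves~\eqref{equ:tail}.

In particular, $\limsup a_n^{1 / n} = \mu$. Concatenating excursions gives
$a_{n + n'} \geq a_n a_{n'}$, so the limit exists by Fekete's lemma.
\end{proof}

For $m = 1$, the values of $\mu$ and $\theta$ agree with those obtained in~\cite{BBKN25} for the
ascent lattices by a different encoding.

\subsubsection{Nature of the series}
We now take $r = 1$, which is the case of Giraudo's lattices. Then $N = m$ and
$m \beta \zeta = 1$, so that
\begin{equation} \label{equ:constants_fuss}
  \zeta = \frac{1 + \sqrt{1 + 4 / m}}{2}, \qquad
  \mu = m^2 \zeta^{m + 4}, \qquad
  \cot \theta = (2 m \zeta^{2 - m} - m - 2) \sqrt{\frac{\zeta (\zeta + 1)}{m (2 \zeta - 1)}}.
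\end{equation}
For $m = 1, 2, 3$, the growth rate is approximately $11.09$, $25.99$, $46.33$. The exponent
$\pi / \theta$ is $5 / 2$, $2$, and approximately $1.78$.

\begin{lemma} \label{lem:irrational}
For $r = 1$ and $m \geq 3$, the number $\theta / \pi$ is irrational.
\end{lemma}
\begin{proof}
The number $\cot^2 \theta$ lies in $\Q(\zeta)$, which is a quadratic field because
$(m + 2)^2 - 4$ is not a square. Suppose that $\theta = \pi j / k$ with $j$ and $k$ coprime. Then
$\cos 2 \theta$ has degree at most $2$, which forces $k \leq 12$. Every conjugate of
$\cot^2 \theta$ has the form $\cot^2 (\pi j' / k)$, so it is at most
$\cot^2 (\pi / 12) = 7 + 4 \sqrt{3} < 14$.

The conjugate of $\zeta$ is $-\beta$. By~\eqref{equ:constants_fuss}, the conjugate of
$\cot^2 \theta$ is
\[
  \bigl( 2 m (-\beta)^{2 - m} - m - 2 \bigr)^2 \, \frac{\beta (1 - \beta)}{m (1 + 2 \beta)},
\]
and we have $1 / (m + 1) < \beta < 1 / m$. For $m = 3$, the first factor exceeds $23^2$ and the
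second exceeds $1 / 30$, so their product exceeds $17$. For $m \geq 4$, the first factor exceeds
$m^6$ and the second exceeds $1 / (2 m (m + 1))$, so their product exceeds $100$. This is a
contradiction.
\end{proof}

\begin{theorem} \label{thm:nature}
Let $A(t) := \sum_n a_n t^n$ be the series of the intervals of the $m$-Fuss--Catalan easterly wind
lattices, with $m \geq 1$. Then $A$ is algebraic if and only if $m = 1$. For $m \geq 3$, it is not
D-finite.
\end{theorem}
\begin{proof}
For $m = 1$, these lattices are the ascent lattices, and $A$ is algebraic of degree
$3$~\cite{BBKN25}.

Let $m \geq 2$ and $p := \pi / \theta$. Let $k \geq p$ be an integer. A summation by parts
in~\eqref{equ:tail} shows that $\sum_{j \leq n} j^k a_j \mu^{-j}$ is equivalent to a positive
multiple of $n^{k - p}$ if $k > p$, and of $\log n$ if $k = p$. Consequently, as $t$ increases to
$1 / \mu$, the derivative $A^{(k)}(t)$ is of the exact order of $(1 - \mu t)^{p - k}$ in the first
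case, and of $|\log (1 - \mu t)|$ in the second.

For $m = 2$, we have $\cot \theta = 0$ and $p = 2$. So $A''$ diverges logarithmically, which the
Puiseux expansion of an algebraic function does not allow.

For $m \geq 3$, suppose that $A$ is D-finite. It has integer coefficients and a positive radius of
convergence, so it is a $G$-function. By the theorems of Andr\'e, Chudnovsky, and Katz (see
\cite[Theorem~3]{BRS14} and its proof), its minimal differential equation is Fuchsian with
rational exponents. Near $1 / \mu$, the function $A^{(k)}$ is then a finite sum of terms
$(1 - \mu t)^a \log^b (1 - \mu t) \, g(t)$, with $a$ rational, $b \in \N$, and $g$ holomorphic.
Such a sum cannot be of the exact order of $(1 - \mu t)^{p - k}$, because $p$ is irrational by
Lemma~\ref{lem:irrational}.
\end{proof}

\section{Conclusion and open questions} \label{sec:conclusion}
The easterly wind order contains the greedy Tamari posets and the ascent lattices, and a single
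decomposition counts its intervals. On terms it leads to planar weighted Hurwitz numbers, and on
Fuss--Catalan objects to walks in a quadrant. Several questions remain.

The proof of Theorem~\ref{thm:hurwitz} is algebraic. A bijection valid for all signatures cannot
preserve the order of the decorations, since the factorizations of a word do not depend on its
first letter. We also do not know what the Hurwitz numbers of higher genus could count on terms.

Theorem~\ref{thm:asymptotics} gives the exponent for the tail sums only. We expect that $a_n$
itself is equivalent to a constant times $\mu^n n^{-1 - \pi / \theta}$, as is known for
$m = 1$~\cite{BBKN25}. For $m = 2$ and $r = 1$, the angle is exactly $\pi / 2$. The series is then
transcendental, but our method does not decide whether it is D-finite. For $m, r \geq 2$, we have
not determined when $\theta / \pi$ is rational.

Finally, among the tilted posets of~\cite{Gir25}, we have treated only the leaning forests. The
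enumeration for general tilted posets is still open.

\end{document}
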